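\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Simplified trisections and fundamental groups]
{On vanishing cycles of simplified trisections and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplified trisection is a stable map from a $4$--manifold to the plane whose critical values form nested triangles and circles.
Hayano characterized the systems of curves which occur as its vanishing cycles by a recursion in mapping class groups.
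We give a short self-contained proof of this criterion.
The monodromy is read off from fundamental groups, so the proof needs no homotopies of fibrations, no Lefschetz singularities and no framings of $4$--dimensional handles.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{trisection} in the sense of Gay and Kirby \cite{GK} cuts a closed $4$--manifold into three $1$--handlebodies which meet along a central surface.
It is encoded by three systems of curves in that surface, and these curves can be seen as vanishing cycles of a stable map to the plane.

Baykur and Saeki \cite{BS} showed that every closed oriented $4$--manifold admits such a map with embedded critical value set, called a \emph{simplified trisection}.
Hayano \cite[Theorem 3.4]{Hayano} then determined which systems of curves are the vanishing cycles of a simplified trisection.
He applied this criterion to spun $4$--manifolds and to trisections of genus $2$, and Asano \cite{Asano} used it to study right-left equivalence.
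The purpose of this paper is to prove the criterion, in both directions and for all genera, by more elementary means (Theorem~\ref{T:main}).

The main point is to compute how the monodromy changes across a fold circle with cusps.
In \cite{Hayano} each cusp is traded for a Lefschetz singularity by Lekili's unsink homotopy \cite{Lekili}.
The computation then combines the known vanishing cycle of that singularity, the monodromy of a Lefschetz singularity, and the monodromy formula for a fold circle \cite{Baykur,BaykurHayano}.
Behrens \cite{Behrens} treats fold circles with cusps without deforming the map.
He constructs handle decompositions which differ from those of Lefschetz fibrations in their framings, classifies the maps over an annulus \cite[Theorem 3.15]{Behrens}, and describes the boundary monodromy.

We replace both methods by one observation (Lemma~\ref{L:cusp}).
The preimage of a small square around a cusp retracts onto the fiber of lower genus, and both vanishing cycles are null-homotopic in it.
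Dehn twists along these cycles are therefore invisible in its fundamental group.
So any product of such twists which sends the first cycle to the second induces the parallel transport around the cusp on fundamental groups, and hence up to isotopy.
The criterion follows by placing three cusps in a cycle (Lemma~\ref{L:ring}).
Apart from the local models of the singularities, we use only basic Morse theory, Ehresmann's fibration theorem and the textbook facts on surfaces listed in Section~\ref{S:mcg}.

The criterion and its formula are Hayano's, and Lemma~\ref{L:ring} is known in substance from the papers above.
Building a map by gluing standard pieces along preimages of arcs follows Behrens \cite{Behrens} and Gay and Kirby \cite{GKrec}.
Viewing a cusp as the birth of two critical points goes back to Cerf \cite{Cerf}.
Our contribution is the computation by fundamental groups, for which we know of no earlier source.

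\section{Preliminaries}

All manifolds are smooth and oriented, and diffeomorphisms preserve orientations.
A \emph{surface} is closed and connected, and a \emph{curve} is an unoriented simple closed curve.
Equalities between curves, or between diffeomorphisms of surfaces, are understood up to isotopy.
Maps are composed from right to left.

\subsection{Mapping class groups and fundamental groups}\label{S:mcg}

Let $a$ be a non-separating curve in a surface $F$.
Deleting an annulus around $a$ and capping off with two disks gives a surface $F_a$.
A class $\varphi\in\Mod(F)$ with $\varphi(a)=a$ has a representative preserving the annulus.
Extending it from the complement of the annulus over the disks defines the \emph{surgery homomorphism} $\varphi\mapsto\Phi_a(\varphi)\in\Mod(F_a)$, as in \cite{BaykurHayano}.

Two curves are \emph{dual} if they can be isotoped to meet transversely in one point.
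We write $t_d$ for the Dehn twist along $d$, and for dual curves $a,b$ we put $\tau_{a,b}=t_{t_a(b)}$.

For maps $u,u'$ between path-connected spaces, we write $u\sim u'$ if they induce the same homomorphism of fundamental groups up to conjugation.
This relation holds for homotopic maps and is preserved by composition on either side.
We will use four facts.

\begin{enumerate}[(S1)]
\item
In surfaces of the same genus, any two ordered pairs of dual curves are related by a diffeomorphism \cite[Section 1.3]{FM}.

\item
We have $t_{\varphi(d)}=\varphi t_d\varphi^{-1}$, and $t_at_b(a)=b$ for dual curves $a,b$ \cite[Chapter 3]{FM}.
Thus $\tau_{a,b}=t_at_bt_a^{-1}$ sends $a$ to $b$.

\item
If $u\colon F\to W$ sends a curve $d$ to a null-homotopic loop, then $u\circ t_d^{\pm1}\sim u$.
Indeed, the twist changes a loop only by inserting copies of $d$.

\item
Suppose that $W$ retracts onto a surface $G\subset W$.
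If two diffeomorphisms $u,u'\colon F\to G$ satisfy $u\sim u'$ as maps to $W$, then they are isotopic.
Composing with the retraction reduces this to the case $W=G$.
That case is Baer's theorem that $\Mod(G)\to\Out(\pi_1G)$ is injective in positive genus \cite[Theorem 8.1]{FM}, together with $\Mod(S^2)=1$.
\end{enumerate}

\subsection{Parallel transports along indefinite folds}

An \emph{elementary cobordism} is a compact $3$--manifold $M$ with a Morse function $h\colon M\to[0,1]$ which has exactly one critical point, of index $2$ and value $1/2$.
Its boundary is required to consist of two surfaces $F=h^{-1}(0)$ and $F'=h^{-1}(1)$.
The gradient flow of any metric gives a \emph{vanishing cycle} $v\subset F$ and an identification $F'=F_v$, which are independent of the metric up to isotopy.

The manifold $M$ is obtained from a collar of $F'$ by attaching a $1$--handle, so it retracts onto $F'$.
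It is also obtained from a collar of $F$ by attaching a $2$--handle along $v$.
Hence $v$ is null-homotopic in $M$ and $\pi_1F\to\pi_1M$ is onto.
In particular, for any maps $u,u'\colon M\to W$,
\begin{equation}\label{E:push}
u|_F\sim u'|_F\quad\Longrightarrow\quad u|_{F'}\sim u'|_{F'}.
\end{equation}
When two elementary cobordisms $M_0,M_1$ are given, we put the same subscripts on $h,F,F',v$.
The next lemma is a form of the classical uniqueness of elementary cobordisms (cf.~\cite[Section 3]{Milnor}).

\begin{lemma}\label{L:extend}
A diffeomorphism $\varphi\colon F_0\to F_1$ with $\varphi(v_0)=v_1$ extends to a level-preserving diffeomorphism $\hat\varphi\colon M_0\to M_1$.
The isotopy class $\Phi(\varphi)$ of $\hat\varphi|_{F_0'}$ depends only on that of $\varphi$.
The operation $\Phi$ respects composition, and it equals $\Phi_{v_0}$ when $M_0=M_1$.
\end{lemma}

\begin{proof}
Choose charts with $h_j=\frac12-x^2-y^2+z^2$, and metrics which are Euclidean in these charts.
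The flow identifies a neighborhood of $v_j$ with a neighborhood of the circle $z=0$ in a level of the chart slightly below $1/2$.
Reflect $y$ or $z$ in one chart if necessary.
By uniqueness of tubular neighborhoods, we can then isotope $\varphi$ to be the identity near $v_0$ in these coordinates.

Let $\hat\varphi$ be $\varphi$ on $F_0$ and the identity of the charts near the critical point, and extend it so that it preserves levels and flow lines.
Every flow line starts on $F_0$ or at the critical point, and the two prescriptions agree where both apply.
Undoing the isotopy in a collar of $F_0$ gives the required extension.

Any two extensions of isotopic maps restrict to isotopic maps on $F_0'$, by \eqref{E:push} and (S4) with $W=M_1$.
Thus $\Phi$ is well defined, and it respects composition because extensions can be composed.
Finally, if $M_0=M_1$ and $\varphi$ preserves an annulus around $v_0$, the isotopy above can be supported in that annulus.
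Then $\hat\varphi|_{F_0'}$ agrees with $\varphi$ outside the two surgery disks, so it represents $\Phi_{v_0}(\varphi)$.
\end{proof}

\emph{Indefinite folds} and \emph{cusps} are the critical points with local models
\[
(t,x,y,z)\mapsto(t,\,-x^2-y^2+z^2),\qquad (t,x,y,z)\mapsto(t,\,x^3-3tx+y^2-z^2).
\]
A \emph{block} is a map from a compact $4$--manifold onto $[0,1]^2$ whose regular fibers are surfaces and whose critical points, all of these two types, are mapped injectively onto one arc.
We require the arc to join the two vertical sides, to be horizontal at height $1/2$ near them, to avoid the other sides, and to have the higher genus below it.
The preimages of the vertical sides are elementary cobordisms $M_0,M_1$, the \emph{ends} of the block.
We denote the parallel transports along the bottom and the top by $P\colon F_0\to F_1$ and $P'\colon F_0'\to F_1'$.

Suppose that a block has no cusp, and straighten its arc to $[0,1]\times\{1/2\}$.
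The horizontal unit vector field lifts near each critical point by the Morse lemma with a parameter, and so it lifts globally by a partition of unity.
The flow of a lift identifies the block with the product $\id_{[0,1]}\times h_0$.
Therefore
\begin{equation}\label{E:fold}
P(v_0)=v_1\quad\text{and}\quad P'=\Phi(P)\qquad\text{for a block without cusps.}
\end{equation}
For the same reason every block is a product near its ends.
Blocks can thus be glued smoothly along level-preserving diffeomorphisms of their ends.

\subsection{Simplified trisections of $4$--manifolds}

Let $0\le k\le g$.
A \emph{simplified $(g,k)$--trisection} is a stable map $f\colon X\to\R^2$ on a closed connected $4$--manifold which sends its critical set injectively onto nested simple closed curves $C_1,\dots,C_{g+1}$, numbered from the inside, as follows.
\begin{itemize}
\item
The curve $C_{g+1}$ is the image of a circle of definite folds.
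\item
The curves $C_1,\dots,C_g$ are images of indefinite folds and cusps.
The first $g-k$ have three cusps each, and the others have none.
\item
The fiber inside $C_1$ is a surface of genus $g$, and the genus drops by one across each of $C_1,\dots,C_g$.
\end{itemize}
As usual, the picture in the plane is considered up to diffeomorphism.

\section{Vanishing cycles of simplified trisections via fundamental groups}

We use the reference paths of \cite{Hayano} (see also \cite[Section 2]{Asano}).
Take an arc from a point $p_0$ inside $C_1$ which crosses each $C_i$ once, transversely and away from the cusps.
Let $p_i$ be a point of the arc between $C_i$ and $C_{i+1}$, and put $\Sigma=\Sigma^0=f^{-1}(p_0)$.
The segment from $p_{i-1}$ to $p_i$ gives a vanishing cycle $a_i\subset\Sigma^{i-1}$ and identifies $f^{-1}(p_i)$ with $\Sigma^i=(\Sigma^{i-1})_{a_i}$.
For $i\le g-k$, a path from $p_{i-1}$ which runs along the inside of $C_i$ past one cusp and then crosses $C_i$ gives a further vanishing cycle in $\Sigma^{i-1}$.
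We call it $b_i$ if the path runs counterclockwise, and $c_i$ if it runs clockwise.

After being pushed off the surgery disks, $a_i,b_i,c_i$ become curves in $\Sigma$ disjoint from $a_1,\dots,a_{i-1}$.
Vanishing cycles in $\Sigma$ are defined only up to isotopy and handle-slides over $a_1,\dots,a_{i-1}$, that is, up to isotopy in $\Sigma^{i-1}$.
The conditions below are accordingly read in $\Sigma^{i-1}$.

\begin{theorem}[Hayano {\cite[Theorem 3.4]{Hayano}}]\label{T:main}
Let $a_1,\dots,a_g$ be disjoint curves with connected complement in a surface $\Sigma$ of genus $g$.
For $1\le i\le g-k$, let $b_i,c_i$ be curves disjoint from $a_1,\dots,a_{i-1}$.
These curves are the vanishing cycles of a simplified $(g,k)$--trisection if and only if the following conditions hold, where $\mu_0=\id_\Sigma$ and the classes $\mu_i\in\Mod(\Sigma^i)$ are defined successively.
\begin{enumerate}
\item
For $1\le i\le g-k$, both $b_i$ and $c_i$ are dual to $a_i$.
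\item
For $1\le i\le g-k$, the curve $c_i'=\mu_{i-1}^{-1}(c_i)$ is dual to $b_i$.
We then put
\[
\mu_i=\Phi_{a_i}\bigl(t_{t_{c_i}(a_i)}\circ\mu_{i-1}\circ t_{t_{b_i}(c_i')}\circ t_{t_{a_i}(b_i)}\bigr).
\]
\item
For $g-k<i\le g$, we have $\mu_{i-1}(a_i)=a_i$.
We then put $\mu_i=\Phi_{a_i}(\mu_{i-1})$.
\end{enumerate}
In any such trisection, $\mu_i$ is the counterclockwise monodromy between $C_i$ and $C_{i+1}$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{Hayano}, the range in (1) is printed as starting at $i=2$.
The case $i=1$ is also necessary, and it is used there to define $\mu_1$.
It does not follow from the other conditions: take $(g,k)=(1,0)$, $a_1=b_1$ and $c_1$ dual to $b_1$.
\end{remark}

The proof has two steps, the first for one cusp and the second for one fold circle.

\begin{lemma}\label{L:cusp}
In a block with exactly one cusp, identify $F_0$ and $F_1$ with one surface $F$ by means of $P$.
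Then $v_0$ and $v_1$ are dual, and $P'=\Phi(\tau_{v_0,v_1})$.
Every ordered pair of dual curves in a surface arises in this way.
\end{lemma}

\begin{proof}
Take the coordinates of the cusp model, and let $Q=[-\ep,\ep]^2$ be a small square in the target.
Its critical values form the curve $s^2=4t^3$, which meets $\partial Q$ only in the side $t=\ep$.
By \eqref{E:fold} we may slide the ends of the block along the fold arcs.
So we may assume that $M_0$ and $M_1$ lie over the two halves of that side, with common fiber $F$ over $(\ep,0)$.
Then $P'$ is the parallel transport along the other three sides of $Q$.
For the Euclidean gradient of $x^3-3\ep x+y^2-z^2$, the two vanishing cycles are
\begin{gather*}
\{y=0,\ z^2=x^3-3\ep x,\ -\sqrt{3\ep}\le x\le0\},\\
\{z=0,\ y^2=3\ep x-x^3,\ 0\le x\le\sqrt{3\ep}\}.
\end{gather*}
They meet only at the origin, and transversely, so they are dual.

Let $W$ be the preimage of $Q$.
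The coordinate $t$ is a submersion on $W$ and on the preimages of the sides $s=\pm\ep$.
By Ehresmann's theorem, $W$ is the product of an interval with the preimage of the side $t=-\ep$.
That side contains no critical value.
Hence $W\cong F_1'\times[0,1]^2$, and $W$ retracts onto $F_1'$.

Put $\tau=\tau_{v_0,v_1}$.
By (S2) and Lemma~\ref{L:extend} it extends to $\hat\tau\colon M_0\to M_1\subset W$.
We compare $\hat\tau$ with the inclusion $\iota\colon M_0\to W$.
Both $v_0$ and $v_1$ are null-homotopic in $W$, so $\hat\tau|_F\sim\iota|_F$ by (S3).
Thus $\hat\tau|_{F_0'}\sim\iota|_{F_0'}$ by \eqref{E:push}.
Parallel transport itself is a homotopy in $W$ from $\iota|_{F_0'}$ to $P'$.
Therefore $\Phi(\tau)\sim P'$ as maps to $W$, and (S4) gives $P'=\Phi(\tau)$.

For the last assertion, let $S$ be any surface, and let $m\colon S\to\R$ be a Morse function whose only critical point at level $0$ is a saddle.
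The proper map
\[
\R^2\times S\to\R^2,\qquad (t,x,p)\mapsto\bigl(t,\,x^3-3tx+m(p)\bigr)
\]
has fiber $S$ for $t<0$.
Over a neighborhood of the origin its critical set consists of one cusp and the two adjacent fold arcs.
It therefore restricts to a block with one cusp in which the genus of $F$ is one more than that of $S$.
By (S1), these blocks realize all dual pairs.
\end{proof}

A \emph{ring} is a map to an annulus obtained by gluing, in counterclockwise cyclic order, either three blocks with one cusp each or one block without cusps.
The bottoms of the blocks form the inner boundary.
We mark one end, with inner fiber $F$ and vanishing cycle $a$.
If there are cusps, let $b$ and $c$ be the vanishing cycles of the next and the previous end, each transported to $F$ across one block.
The counterclockwise transports around the two boundary circles are the \emph{inner} and \emph{outer monodromies}, which lie in $\Mod(F)$ and $\Mod(F_a)$.

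\begin{lemma}\label{L:ring}
Let $a,b,c$ be curves in a surface $F$, with $a$ non-separating.
Let $\mu\in\Mod(F)$, and put $c'=\mu^{-1}(c)$.
\begin{enumerate}
\item
A ring with three cusps, inner monodromy $\mu$ and vanishing cycles $a,b,c$ exists if and only if $(a,b)$, $(b,c')$ and $(c,a)$ are dual pairs.
Every such ring has outer monodromy $\Phi_a(\tau_{c,a}\,\mu\,\tau_{b,c'}\,\tau_{a,b})$.
\item
A ring without cusps, with inner monodromy $\mu$ and vanishing cycle $a$, exists if and only if $\mu(a)=a$.
Every such ring has outer monodromy $\Phi_a(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a'=\mu^{-1}(a)$.
Cut a ring open along its marked end, and identify all inner fibers with $F$ by counterclockwise transport.
The map which glues the last end back to the first then restricts to $\mu$ on $F$.

In case (1) the successive ends have vanishing cycles $a,b,c',a'$.
By Lemma~\ref{L:cusp} consecutive ones are dual, and $\mu$ sends the last pair $(c',a')$ to $(c,a)$.
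By the same lemma the outer monodromy is
\[
\Phi(\mu)\,\Phi(\tau_{c',a'})\,\Phi(\tau_{b,c'})\,\Phi(\tau_{a,b}).
\]
This is the stated class, since $\mu\,\tau_{c',a'}=\tau_{c,a}\,\mu$.
Conversely, suppose that the three pairs are dual, and take blocks realizing $(a,b)$, $(b,c')$ and $(c',a')$.
Using Lemma~\ref{L:extend}, glue the first to the second and the second to the third by extensions of $\id_F$.
Glue the third to the first by an extension of $\mu$.
The result is the required ring.

In case (2) the two ends have vanishing cycles $a$ and $a'$.
By \eqref{E:fold} these are equal, and the outer monodromy is $\Phi_a(\mu)$.
Conversely, if $\mu(a)=a$, take the product block on an elementary cobordism with vanishing cycle $a$, and glue its ends by an extension of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Cut a simplified trisection along circles of regular values through $p_0,\dots,p_g$.
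The pieces are a product over a disk, one ring around each of $C_1,\dots,C_g$, and a neighborhood of the definite fold.
The first ring has trivial inner monodromy, and the outer monodromy of each ring is the inner monodromy of the next.
Induction with Lemma~\ref{L:ring} gives conditions (1)--(3) and shows that the $i$--th outer monodromy is $\mu_i$.

Conversely, assume (1)--(3), and start with the projection $\Sigma\times D^2\to D^2$.
Suppose that a map over a disk has been constructed with boundary fiber $\Sigma^{i-1}$ and monodromy $\mu_{i-1}$.
Lemma~\ref{L:ring} provides a ring with this inner monodromy, with the prescribed $i$--th vanishing cycles, and with outer monodromy $\mu_i$.
We can attach it, because two bundles over a circle with the same monodromy are isomorphic by a map which is the identity on the reference fiber.

After $g$ steps the fiber is a sphere, so the boundary bundle is trivial.
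We close it up with
\[
S^1\times D^3\to S^1\times[0,1],\qquad(\theta,w)\mapsto(\theta,1-|w|^2),
\]
which adds one circle of definite folds.
The resulting map has only folds and cusps and is injective on its critical set, so it is stable (see \cite[Section 2.2]{BehrensHayano}).
It is a simplified $(g,k)$--trisection with the given vanishing cycles.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{L:cusp} applies to any product of $t_{v_0}^{\pm1}$ and $t_{v_1}^{\pm1}$ which sends $v_0$ to $v_1$.
Hence the criterion does not depend on whether Dehn twists are taken to be right-handed or left-handed.
Choosing $t_{v_0}t_{v_1}$ gives the equivalent formula
\[
\mu_i=\Phi_{a_i}\bigl(t_{c_i}t_{a_i}\,\mu_{i-1}\,t_{b_i}t_{c_i'}\,t_{a_i}t_{b_i}\bigr)\qquad(1\le i\le g-k).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asano}
N.~Asano, \emph{Right-left equivalent maps of simplified $(2,0)$-trisections with different configurations of vanishing cycles}, Kyushu J. Math. \textbf{77} (2023), 299--317.

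\bibitem{Baykur}
R.~\.{I}.~Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. \textbf{240} (2009), 201--230.

\bibitem{BaykurHayano}
R.~\.{I}.~Baykur and K.~Hayano, \emph{Broken Lefschetz fibrations and mapping class groups}, Geom. Topol. Monogr. \textbf{19} (2015); arXiv:1410.5531.

\bibitem{BS}
R.~\.{I}.~Baykur and O.~Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, arXiv:1705.11169.

\bibitem{Behrens}
S.~Behrens, \emph{On $4$-manifolds, folds and cusps}, Pacific J. Math. \textbf{264} (2013), 257--306. Numbering as in arXiv:1205.5192.

\bibitem{BehrensHayano}
S.~Behrens and K.~Hayano, \emph{Elimination of cusps in dimension $4$ and its applications}, Proc. Lond. Math. Soc. \textbf{113} (2016); arXiv:1210.5948.

\bibitem{Cerf}
J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

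\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GKrec}
D.~Gay and R.~Kirby, \emph{Reconstructing $4$-manifolds from Morse $2$-functions}, Geom. Topol. Monogr. \textbf{18} (2012); arXiv:1202.3487.

\bibitem{GK}
D.~Gay and R.~Kirby, \emph{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem{Hayano}
K.~Hayano, \emph{On diagrams of simplified trisections and mapping class groups}, Osaka J. Math. \textbf{57} (2020), 17--37; arXiv:1711.02790.

\bibitem{Lekili}
Y.~Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. \textbf{13} (2009), 277--318.

\bibitem{Milnor}
J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\end{thebibliography}

\end{document}
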